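\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{ex}[dfn]{Example}
\newtheorem{conj}[dfn]{Conjecture}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\mathsf{m}}
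\newcommand{\stab}{\mathrm{Stab}^*}
\begin{document}
\title[ENTROPY OF DERIVED AUTOMORPHISMS ACTING ON MODULI SPACES]{CATEGORICAL ENTROPY OF DERIVED AUTOMORPHISMS OF K3 SURFACES ACTING ON MODULI SPACES OF STABLE OBJECTS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $M$ be a hyperK\"ahler moduli space of Bridgeland stable objects on a projective K3 surface, of dimension $2n\geq4$. We prove that $\htop(\phi)=n\cdot\hcat(\Phi)$ for every autoequivalence $\Phi$ which induces an automorphism $\phi$ of $M$. Ouchi proved one inequality, and conjectured the equality, when the Picard number is one and all walls are fake. We need neither assumption. We also treat birational maps, and the K3 categories of all smooth cubic fourfolds.
\end{abstract}
\maketitle

\section{INTRODUCTION}
\subsection{Motivation and Results}
By the theorem of Gromov and Yomdin, the topological entropy of an automorphism of a smooth projective variety is determined by its action on cohomology. For an automorphism $\phi$ of a hyperK\"ahler manifold of dimension $2n$, Oguiso \cite{Og} deduced that $\htop(\phi)=n\log\lambda_1(\phi)$, where the first dynamical degree $\lambda_1(\phi)$ is the spectral radius of $\phi^*$ on $H^2$. On the categorical side, Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attached to an autoequivalence $\Phi$ a function $h_t(\Phi)$ of $t\in\RR$. Its value at $0$ is the categorical entropy $\hcat(\Phi)$. Ouchi \cite{Ou} connected the two invariants through moduli spaces of stable objects.

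Let $S$ be a projective K3 surface with algebraic Mukai lattice $\Lambda$, and let $\stab(S)$ be the distinguished component of its space of stability conditions. Fix a primitive $v\in\Lambda$ with $v^2=2n-2\geq2$ and a $v$-generic $\sigma\in\stab(S)$. The $\sigma$-stable objects of class $v$ and of a fixed phase form a projective hyperK\"ahler manifold $M=M_\sigma(v)$ of dimension $2n$ \cite{BM12}. We say that $\Phi$ \emph{induces an automorphism} $\phi$ of $M$ if $E\mapsto\Phi(E)$ permutes these objects. We write $[\Phi]$ for the action of $\Phi$ on $\Lambda$ and $\rho$ for the spectral radius. The complement $v^\perp$ is taken in $\Lambda$.

\begin{thm}[{\cite[Theorem 1.7, Corollary 3.7]{Ou}}]\label{ouchi}
Suppose that $S$ has Picard number one, that every wall for $v$ is fake, and that $v^\perp$ has no nonzero isotropic vector. Then some autoequivalence $\Phi$ induces an automorphism $\phi$ of $M$ with
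\[n\cdot\hcat(\Phi)\geq\htop(\phi)>0.\]
\end{thm}

\begin{conj}[{\cite[Conjecture 1.8]{Ou}}]\label{conj}
In Theorem \ref{ouchi}, one has $n\cdot\hcat(\Phi)=\htop(\phi)$.
\end{conj}

This was derived from the conjecture $\hcat(\Phi)=\log\rho([\Phi])$ of Kikuta and Takahashi \cite{KT}. Their conjecture holds for abelian surfaces by Yoshioka \cite{Yos}, and for varieties with finite Albanese morphism by Yoshida \cite{Yda}. However, Fan \cite{Fan} disproved it in general, and Ouchi \cite{Ou2} disproved it for K3 surfaces. So Conjecture \ref{conj} needs an argument which uses the moduli space.

Barbacovi and Kim \cite{BK} obtained formulas of Gromov--Yomdin type when $\Phi$ preserves a $\widetilde{\mathrm{GL}}{}^+_2(\RR)$-orbit of stability conditions. For an orbit in $\stab(S)$, this forces $[\Phi]$ to have finite order. Yoshida's criterion \cite{Yda} requires a generating set of objects to be semistable infinitely often along an orbit of $\Phi$. In Picard number one, Wang \cite{Wa}, following Fan and Lai, characterized the dynamical types of autoequivalences by the positivity of entropies. To our knowledge, Conjecture \ref{conj} has remained open. We prove it with no condition on the Picard number or on the walls.

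\begin{thm}\label{main}
Let $S$ be any projective K3 surface, and let $\Phi$ be any autoequivalence of $D^b(S)$ which induces an automorphism $\phi$ of $M=M_\sigma(v)$. Then $h_t(\Phi)=\log\rho([\Phi])$ for all $t\in\RR$, and
\[\frac12\dim M\cdot\hcat(\Phi)=\htop(\phi).\]
\end{thm}

We do not assume that $\Phi$ preserves $\stab(S)$. Li, Yu and Zhang \cite[Section 5]{LYZ} showed that automorphisms of $M$ come from autoequivalences or anti-autoequivalences, so the theorem applies widely.

Theorem \ref{main} follows from a sharper statement. For any autoequivalence $\Phi$, the set
\[U_\Phi:=\{E\in M\mid\Phi(E)\in M\}\]
is open. If it is non-empty, then $\Phi$ induces a birational map $\phi:M\dashrightarrow M$. Put $\hom^*(A,B):=\sum_i\dim\Ext^i(A,B)$.

\begin{thm}\label{bir}
Let $S$ be any projective K3 surface.
\begin{itemize}
\item[\rm(1)] Fix a split generator $G$ of $D^b(S)$ and an ample class $H$ on $M$. There is $C>0$ such that every $\Phi$ with $\mathrm{codim}(M\setminus U_\Phi)\geq2$ satisfies
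\[C^{-1}(\phi^*H\cdot H^{2n-1})\leq\hom^*(G,\Phi(G))\leq C(\phi^*H\cdot H^{2n-1}).\]
For such $\Phi$, we have $h_t(\Phi)=\log\rho([\Phi])=\log\lambda_1(\phi)$ for all $t$.
\item[\rm(2)] The following are equivalent.
\begin{itemize}
\item[\rm(a)] $h_t(\Phi)=\log\rho([\Phi])$ for all $t$ and all $\Phi$ with $U_\Phi\neq\emptyset$.
\item[\rm(b)] $\Ext^*(E,A)\neq0$ for all $E\in M$ and all spherical objects $A$.
\end{itemize}
\end{itemize}
\end{thm}

Condition (b) holds whenever $v^\perp$ has no $(-2)$-class. In that case the formula in (a) holds as soon as $\Phi$ sends a single point of $M$ into $M$. The bound on the codimension in (1) is optimal, by Example \ref{sharp}. Together with Ouchi's construction, Theorem \ref{main} gives the following form of Theorem \ref{ouchi}.

\begin{cor}\label{fake}
Suppose that every wall for $v$ is fake. If $S$ has Picard number one, suppose also that $v^\perp$ has no nonzero isotropic vector. Then some autoequivalence $\Phi$ induces an automorphism $\phi$ of $M$ with $n\cdot\hcat(\Phi)=\htop(\phi)>0$.
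\end{cor}

The examples in \cite{Ou} have dimension at most $12$. The following ones exist in every even dimension $\geq6$, and their entropies are explicit.

\begin{ex}\label{exintro}
Let $k,l\geq2$ be integers, and put $u=kl$ and $D=4u^2+1$. Suppose that $\mathrm{NS}(S)=\ZZ h$ with $h^2=2kD$, and let $v=(2k,h,2u^2)$. Then $n=k+1$, and some $\Phi$ induces an automorphism $\phi$ of $M$ with
\[\hcat(\Phi)=4\log(2u+\sqrt D),\qquad\htop(\phi)=4n\log(2u+\sqrt D).\]
\end{ex}

The proof of Theorem \ref{bir} has three steps. We attach to $M$ a heart $\cH$ on which $\langle v,-\rangle$ behaves like the rank of a sheaf on a curve. We then show that $\Phi$ must preserve $\cH$. Finally, the stability conditions with heart $\cH$ include a convex region of a hyperbolic space. We show that on this region the mass of an object is $O(e^d)$ at distance $d$ from a base point.

\subsection{From cubic fourfolds}
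Let $X$ be a smooth cubic fourfold, and let $\A_X=\langle\cO_X,\cO_X(1),\cO_X(2)\rangle^\perp$ be its Kuznetsov component. Ouchi's four dimensional examples are Fano schemes of lines of cubics of discriminant $74$, which have associated K3 surfaces. Stability conditions and hyperK\"ahler moduli spaces now exist for every $\A_X$ \cite{BLMS}, \cite{BLMNPS}, and the Fano scheme of lines is one of these moduli spaces \cite{LPZ}. Our method needs no associated K3 surface.

\begin{thm}\label{cubic}
For every smooth cubic fourfold $X$, Theorems \ref{main} and \ref{bir} hold with $D^b(S)$ replaced by $\A_X$.
\end{thm}

We do not claim that every automorphism of these moduli spaces lifts to $\A_X$.

\subsection{Plan of the paper}
Section 2 contains the known results that we use. In Section 3, we prove the statements of Subsection 1.1. Section 4 is devoted to Theorem \ref{cubic}.

\subsection{Notation}
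The ground field is $\mathbb C$. Autoequivalences are of Fourier--Mukai type, which is automatic for $D^b(S)$. The twist along a spherical object $A$ is $\mathrm{ST}_A$. We abbreviate Harder--Narasimhan to HN. The \emph{stable factors} of an object are the Jordan--H\"older factors of its HN factors. A \emph{general} point is a point of a suitable dense Zariski open set. Fixing the phase in the definition of $M$ costs no generality, since an even shift changes neither $[\Phi]$ nor $\hcat(\Phi)$.

\section{PRELIMINARY}
\subsection{Entropy}
Let $\D$ be an admissible subcategory of the derived category of a smooth projective variety.

\begin{thm}[{\cite[Theorem 2.6]{DHKK}}]\label{dhkk}
For every split generator $G$ and every autoequivalence $\Phi$ of $\D$,
\[h_t(\Phi)=\lim_{k\to\infty}\frac1k\log\sum_{j}\dim\Ext^j(G,\Phi^k(G))\,e^{-jt}.\]
\end{thm}

Any objects $A,B$ are obtained from $G$ by finitely many shifts, cones and summands. Hence there is a constant $C$, independent of $F\in\D$ and of $\Phi$, with
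\begin{equation}\label{gen}
\hom^*(A,F)\leq C\hom^*(G,F),\qquad\hom^*(A,\Phi(B))\leq C\hom^*(G,\Phi(G)).
\end{equation}
Let $A,B$ run through a basis of $K_{\mathrm{num}}(\D)$, and use $|\chi|\leq\hom^*$. For a fixed operator norm and a larger $C$, we get
\begin{equation}\label{lower}
\|[\Phi]\|\leq C\hom^*(G,\Phi(G)).
\end{equation}
This gives the lower bound $\hcat(\Phi)\geq\log\rho([\Phi])$ of \cite{KST}.

A birational self-map $\phi$ of a projective hyperK\"ahler manifold $M$ is an isomorphism in codimension one. It acts on $H^2(M,\ZZ)$ by a Hodge isometry for the Beauville--Bogomolov--Fujiki form $q$, and this action has finite order on the transcendental lattice. So $\lambda_1(\phi)=\rho(\phi^*|_{\mathrm{NS}(M)})$.

\begin{thm}[\cite{Og}]\label{oguiso}
If $\phi$ is an automorphism, then $\htop(\phi)=\frac12\dim M\cdot\log\lambda_1(\phi)$.
\end{thm}

\subsection{Hearts and stability conditions}
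For a stability condition $\tau=(Z,\cP)$, the mass $m_\tau(F)$ is the sum of $|Z|$ over the HN factors of $F$. It is additive on direct sums.

\begin{prop}[{\cite[Proposition 3.3]{Ik}, \cite[Proposition 8.1]{Bri07}}]\label{mass}
For an exact triangle $A\to F\to B$, we have $m_\tau(F)\leq m_\tau(A)+m_\tau(B)$. If $\tau$ and $\tau'$ lie in one connected component, then $m_{\tau'}\leq Cm_\tau$ for some constant $C$.
\end{prop}

The next two lemmas are standard; compare \cite[Lemma 6.4]{Bri07} and \cite{Bay}.

\begin{lem}\label{tilt}
Let $(\D_j^{\leq0},\D_j^{\geq0})$, $j=1,2$, be t-structures on a triangulated category, with hearts $\cH_j$. Suppose that $\D_j^{\geq1}\subset\D_k^{\geq0}$ and $\cH_k\cap\cH_j[-1]=0$ whenever $\{j,k\}=\{1,2\}$. Then the t-structures coincide.
\end{lem}
\begin{proof}
For $F\in\D_j^{\geq1}$, there is a triangle $A\to F\to B$ with $A\in\cH_k$ and $B\in\D_k^{\geq1}$. Since $B[-1]\in\D_k^{\geq2}\subset\D_j^{\geq1}$, we have $A\in\D_j^{\geq1}$. Since $\D_j^{\geq2}\subset\D_k^{\geq1}$, we have $\Hom(A,\D_j^{\geq2})=0$. Hence $A\in\cH_j[-1]$, and so $A=0$. Thus $\D_j^{\geq1}\subset\D_k^{\geq1}$ for both orderings.
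\end{proof}

\begin{lem}\label{path}
Along a path of stability conditions with constant $\mathrm{Im}\,Z$, the categories $\cP((0,1])$ and $\cP(1)$ are constant. Along a path with constant $\mathrm{Re}\,Z$, the category $\cP(1/2)$ is constant.
\end{lem}
\begin{proof}
Take two slicings $\cP,\cP'$ on the first path at distance less than $1$. An object of $\cP((0,1])\cap\cP'((-1,0])$ has $\mathrm{Im}\,Z=0$, so it lies in $\cP(1)\cap\cP'(0)=0$. The same holds with $\cP,\cP'$ exchanged, so the hearts agree by Lemma \ref{tilt}. Inside the heart, $\cP(1)$ is defined by $\mathrm{Im}\,Z=0$. The second assertion follows by rotation.
\end{proof}

\subsection{K3 categories and moduli spaces}
We list the properties that our proof uses. Assume that $\D$ has Serre functor $[2]$. Assume also that $\Lambda:=K_{\mathrm{num}}(\D)$, with the pairing $\langle-,-\rangle=-\chi$, is an even lattice of signature $(2,\rk\Lambda-2)$. Denote the class of $F$ by $v(F)$. If $F$ lies in a heart, then
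\begin{equation}\label{rr}
\dim\Ext^1(F,F)=v(F)^2+2\dim\Hom(F,F).
\end{equation}
So a stable object has $v(F)^2\geq-2$, with equality exactly when it is spherical. Let $\mathfrak P_0\subset\Lambda_{\mathbb C}$ be the set of vectors whose real and imaginary parts span a positive definite plane, and which are orthogonal to no $(-2)$-class.

\begin{dfn}\label{good}
A connected component $\stab$ of the space of stability conditions on $\D$ with the support property for $\Lambda$ is called good if the following hold.
\begin{itemize}
\item[\rm(A)] Writing $Z=\langle\Omega,-\rangle$, the map $(Z,\cP)\mapsto\Omega$ makes $\stab$ a covering of a connected component of $\mathfrak P_0$.
\item[\rm(B)] For $\tau\in\stab$, semistability is open in families, and every primitive $a\in\Lambda$ with $a^2\geq-2$ is the class of a $\tau$-semistable object.
\item[\rm(C)] Let $v$ be primitive with $v^2\geq2$, and let $\sigma\in\stab$ be $v$-generic. The stable objects of class $v$ do not change near $\sigma$, and $M=M_\sigma(v)$ is a projective hyperK\"ahler manifold of dimension $v^2+2$. For a quasi-universal family $\E$ of similitude $s$, the formula
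\[\theta(v(A))=-\tfrac1s\,c_1\bigl(\mathbf R\mathcal Hom_M(A,\E)\bigr)\]
defines an isometry $\theta:v^\perp\to\mathrm{NS}(M)$. Here $\mathbf R\mathcal Hom_M(A,\E)$ is the perfect complex on $M$ with fibres $\mathbf R\Hom(A,E)^{\oplus s}$.
\item[\rm(D)] For $\tau\in\stab$ and $A\in\D$, there is $C>0$ with $\hom^*(A,F)\leq Cm_\tau(F)$ for all $F\in\D$.
\end{itemize}
\end{dfn}

Property (D) is the mass--Hom bound of Halpern-Leistner and Robotis \cite{HR}; see also \cite{LLL}. By \eqref{gen} and Proposition \ref{mass}, it suffices to check it for one $\tau$ and one split generator. The use of mass to compute entropy is due to \cite{DHKK} and \cite{Ik}, and its combination with (D) appears in \cite{Yda}.

\begin{prop}\label{k3good}
For a projective K3 surface $S$, the component $\stab(S)$ is good.
\end{prop}
\begin{proof}
Property (A) is \cite[Theorem 1.1]{Bri08}. Properties (B) and (C) are results of Toda \cite{Tod} and of Bayer and Macr\`i \cite{BM12}, \cite{BM13}, building on Mukai and Yoshioka. Existence in (B) passes from generic $\tau$ to all $\tau$, since walls are locally finite and semistability is closed in $\tau$.

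For (D), let $A$ be a line bundle. The twist $\mathrm{ST}_A$ preserves $\stab(S)$ \cite[Section 7]{Har}. Apply Proposition \ref{mass} to the triangle $\mathbf R\Hom(A,F)\otimes A\to F\to\mathrm{ST}_A(F)$. This gives
\[\hom^*(A,F)\,m_\tau(A)\leq m_\tau(F)+m_{\mathrm{ST}_A^{-1}\tau}(F)\leq Cm_\tau(F).\]
This suffices, because some finite sum of line bundles is a split generator.
\end{proof}

Let $\stab$ be good and let $M$ be as in (C). By (B), the set $U_\Phi$ is open, and $\Phi$ defines an isomorphism $\phi:U_\Phi\to U_{\Phi^{-1}}$. If $U_\Phi\neq\emptyset$, then $[\Phi]v=v$. For automorphisms, the next lemma is \cite[Proposition 3.5]{Ou}.

\begin{lem}\label{commute}
If $\mathrm{codim}(M\setminus U_\Phi)\geq2$, then the same holds for $\Phi^{-1}$, and $\phi^*\circ\theta\circ[\Phi]=\theta$ on $v^\perp$.
\end{lem}
\begin{proof}
The first claim holds because $\phi$ is an isomorphism in codimension one. On $U_\Phi$, the families $\Phi(\E)$ and $\phi^*\E$ agree up to tensoring with vector bundles on $U_\Phi$. For $v(A)\in v^\perp$, the complex in (C) has rank zero, so such a tensor product does not affect its normalized first Chern class. Since $\mathbf R\mathcal Hom_M(A,\E)\simeq\mathbf R\mathcal Hom_M(\Phi(A),\Phi(\E))$, the identity holds in $H^2(U_\Phi,\mathbb Q)=H^2(M,\mathbb Q)$.
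\end{proof}

\section{MAIN THEOREMS}
Until the end of the proof of Theorem \ref{general}, we work with any $\D$ having a good component $\stab$. Let $M=M_\sigma(v)$ be as in (C). Put $L:=v^\perp$, a lattice of signature $(1,\rk L-1)$. We call the integer
\[r(F):=\langle v,v(F)\rangle\]
the \emph{rank} of $F$. Thus $\chi(E,F)=-r(F)$ for $E\in M$.

\subsection{A heart attached to the moduli space}
For $\omega\in L_\RR$, put
\[Z_\omega(F):=\langle\omega,v(F)\rangle+i\,r(F).\]
Central charges of this shape also appear in \cite{BM13} and \cite{LYZ}.

\begin{prop}\label{heart}
There are a bounded heart $\cH\subset\D$ and an open convex cone $W\subset\{\omega\in L_\RR\mid\omega^2>0\}$ with the following properties.
\begin{itemize}
\item[\rm(1)] For $\omega\in W$, the pair $\sigma_\omega=(Z_\omega,\cH)$ is a stability condition in $\stab$.
\item[\rm(2)] For some $\omega_0\in W$ with $\omega_0^2=1$, every $E\in M$ is $\sigma_{\omega_0}$-stable of phase $1/2$.
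\item[\rm(3)] If $\Phi(\cH)=\cH$ and $[\Phi]v=v$, then $[\Phi]W=W$.
\end{itemize}
\end{prop}
\begin{proof}
Rotate $\sigma$ so that the objects of $M$ have phase $1/2$. Then $\Omega=\omega_0+i\eta$ with $\omega_0\in L_\RR$ and $\langle\eta,v\rangle>0$. No $(-2)$-class is proportional to $v$. So, after a small perturbation of $\omega_0$ in $L_\RR$ and a rescaling, we may assume that $\omega_0^2=1$ and that $\omega_0$ is orthogonal to no $(-2)$-class of $\Lambda$.

The space $\omega_0^\perp\subset\Lambda_\RR$ has exactly one positive direction. The vector $v$ and the projection of $\eta$ to this space have positive squares and positive product. Hence the segment joining them consists of positive vectors. It follows that
\[\omega_0+i((1-s)\eta+sv),\qquad0\leq s\leq1,\]
is a path in $\mathfrak P_0$. Lift it by (A), and call the end point $\sigma_{\omega_0}$. Lemma \ref{path} gives (2).

Remove from $\{\omega\in L_\RR\mid\omega^2>0\}$ the hyperplanes orthogonal to the $(-2)$-classes of $L$. These are locally finite. Let $W$ be the component containing $\omega_0$, which is open and convex. The map $\omega\mapsto\omega+iv$ sends $W$ to $\mathfrak P_0$, so it lifts to a family $\sigma_\omega$ through $\sigma_{\omega_0}$. By Lemma \ref{path}, this family has a constant heart $\cH$. This gives (1).

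For (3), it suffices to show that $W$ is the set of $\omega\in L_\RR$ with $\omega^2>0$ such that $\langle\omega,v(A)\rangle<0$ for all nonzero $A\in\cH$ of rank zero. One inclusion follows from (1). Conversely, let $\omega$ be in this set, and let $a\in L$ be primitive with $a^2\geq-2$. By (B), one of $\pm a$ is the class of such an $A$. So $\langle\omega,a\rangle$ and $\langle\omega_0,a\rangle$ have the same sign. Taking $a^2>0$ and then $a^2=-2$, we see that $\omega\in W$.
\end{proof}

From now on, $\cP$ is the slicing of $\sigma_{\omega_0}$, and $H^j$, $\D^{\leq0}$, $\D^{\geq0}$ refer to $\cH$. The objects of rank zero in $\cH$ form the Serre subcategory $\cP(1)$.

\subsection{Invariance of the heart}
Define
\[\N:=\{F\in\D\mid\Ext^*(E,F)=0\text{ for general }E\in M\}.\]
This is a thick subcategory. By semicontinuity, the vanishing for one $E\in M$ already implies $F\in\N$.

\begin{lem}\label{generic}
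The following hold.
\begin{itemize}
\item[\rm(1)] Let $A\in\cP(1)$ and $E\in M$. Then $\Ext^*(E,A)=0$ if and only if $\Hom(E,A)=0$. If $A\neq0$, the locus of $E\in M$ with $\Hom(E,A)\neq0$ contains a prime divisor.
\item[\rm(2)] Suppose that $\Ext^j(E,F)=0$ for all $j\leq0$ and general $E\in M$. Then $H^j(F)\in\N$ for all $j<0$.
\item[\rm(3)] $\N$ is closed under all $H^j$, and $\N\cap\cH$ is a Serre subcategory of $\cH$ contained in $\cP(1)$.
\end{itemize}
\end{lem}
\begin{proof}
(1) By Serre duality and comparison of phases, $\Ext^j(E,A)=0$ for $j\neq0,1$. The first claim follows from $\chi(E,A)=0$. So the locus in question is the support of $\mathbf R\mathcal Hom_M(A,\E)$. If $A\neq0$, then $v(A)\neq0$, and this complex has nonzero first Chern class by (C). Hence its support contains a prime divisor.

(2) Let $B^j$ be the cohomology objects of $F$ for the heart $\cP((1/2,3/2])$. Choose $E$ as in the hypothesis, such that no shift of $E$ is a stable factor of $F$. This excludes only finitely many points of $M$. Every stable factor $B$ of any $B^j$ then satisfies
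\begin{equation}\label{two}
\Ext^p(E,B)=0\qquad(p\neq0,1).
\end{equation}
Indeed, for $p\geq2$ this group is dual to $\Hom(B,E[2-p])=0$. For $p\leq-1$, a nonzero map $E[-p]\to B$ would force $p=-1$ and $B\simeq E[1]$. The vanishing \eqref{two} passes to extensions of such factors.

Thus the spectral sequence $\Ext^p(E,B^j)\Rightarrow\Ext^{p+j}(E,F)$ degenerates. We get $\Hom(E,B^j)=0$ for $j\leq0$, and $B^j\in\N$ for $j<0$. Let $j\leq0$ with $B^j\neq0$, and let $A$ be the first HN factor of $B^j$. Since $\Ext^{-1}(E,B^j/A)=0$, we have $\Hom(E,A)=0$. Hence $r(A)=\dim\Ext^1(E,A)\geq0$, so $A$ has phase at most $1$. Therefore $B^j\in\cP((1/2,1])$ for all $j\leq0$. This implies $H^j(F)=B^j\in\N$ for $j<0$.

(3) For the first claim, apply (2) to all shifts of $F\in\N$. Objects of $\N$ have rank zero, so $\N\cap\cH\subset\cP(1)$. By (1), this category is closed under subobjects. As $\N$ is triangulated, it is then closed under quotients and extensions.
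\end{proof}

We first show that $\cH$ is preserved modulo $\N$.

\begin{prop}\label{modN}
If $U_\Phi\neq\emptyset$, then $H^j(\Phi(F))\in\N$ for all $F\in\cH$ and $j\neq0$.
\end{prop}
\begin{proof}
The t-structure descends to the Verdier quotient $\D/\N$. Indeed, a morphism in $\D/\N$ from $F_1\in\D^{\leq0}$ to $F_2\in\D^{\geq1}$ is a roof $F_1\leftarrow F'\to F_2$ whose left arrow has cone in $\N$. By Lemma \ref{generic}(3), $H^j(F')\in\N$ for $j\geq1$. So we may replace $F'$ by its truncation in $\D^{\leq0}$, and the morphism is zero. An object lies in the induced heart exactly when its cohomology in nonzero degrees lies in $\N$.

Since $\phi$ is birational, $\Phi(\N)=\N$. So $\cH':=\Phi(\cH)$ also induces a t-structure on $\D/\N$. We apply Lemma \ref{tilt} to these two t-structures. By symmetry between $\Phi$ and $\Phi^{-1}$, it suffices to check one ordering. Note that a general $E\in M$ lies in $\cH'$, and that $r\geq0$ on $\cH'$.

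If $F\in\Phi(\D^{\geq1})$, then $\Ext^j(E,F)=0$ for $j\leq0$ and general $E$. By Lemma \ref{generic}(2), $F$ lies in $\D^{\geq0}$ modulo $\N$. Next, suppose that $A\in\cH$ and $A'\in\cH'$ satisfy $A\simeq A'[-1]$ in $\D/\N$. For general $E$, we have $\Ext^j(E,A)\simeq\Ext^{j-1}(E,A')$ for all $j$. Hence $0\leq r(A)=-r(A')\leq0$, and $\Hom(E,A)\simeq\Ext^{-1}(E,A')=0$. So $A\in\N$ by Lemma \ref{generic}(1). The two t-structures therefore coincide.
\end{proof}

\begin{thm}\label{rigid}
Assume one of the following.
\begin{itemize}
\item[\rm(i)] $\mathrm{codim}(M\setminus U_\Phi)\geq2$.
\item[\rm(ii)] $U_\Phi\neq\emptyset$, and $\N$ contains no spherical object.
\end{itemize}
Then $\Phi(\cH)=\cH$.
\end{thm}
\begin{proof}
We claim that for every nonzero $A\in\cP(1)$, there is $E\in M$ with
\begin{equation}\label{detect}
\Hom(E,A)\neq0\quad\text{and}\quad\Phi(E)\in\cH.
\end{equation}
In case (i), Lemma \ref{generic}(1) gives such an $E$ in $U_\Phi$. In case (ii), it suffices by the same lemma to show that $F:=\Phi(E)$ lies in $\cH$ for every $E\in M$. We use a variant of Mukai's lemma; compare \cite[Section 2]{HMS}.

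Let $F_{\mathrm e}$ and $F_{\mathrm o}$ be the direct sums of the $H^j(F)$ with $j$ even and $j$ odd. The spectral sequence
\[E_2^{p,q}=\bigoplus_j\Ext^p(H^j(F),H^{j+q}(F))\Rightarrow\Ext^{p+q}(F,F)\]
is concentrated in $0\leq p\leq2$, so the column $p=1$ survives. The only odd self-extension group of $F$ is $\Ext^1(F,F)$, of dimension $v^2+2$. Summing over even $q$, we obtain
\[\dim\Ext^1(F_{\mathrm e},F_{\mathrm e})+\dim\Ext^1(F_{\mathrm o},F_{\mathrm o})\leq v^2+2.\]
By Proposition \ref{modN} and Lemma \ref{generic}(3), the stable factors of $F_{\mathrm o}$ lie in $\N\cap\cP(1)$. They are not spherical, so their classes have square $\geq0$. These classes lie in $L$ and pair negatively with $\omega_0$, so they lie in one closed half of the positive cone. Hence $y:=v(F_{\mathrm o})\in L$ has $y^2\geq0$. Since $v(F_{\mathrm e})=v+y$, the formula \eqref{rr} turns the inequality into
\[y^2+\dim\Hom(F_{\mathrm e},F_{\mathrm e})+\dim\Hom(F_{\mathrm o},F_{\mathrm o})\leq1.\]
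So $F$ has only one nonzero cohomology object. It is $H^0(F)$, because $r(H^0(F))=r(F)=v^2>0$. This proves the claim.

Now let $B\in\cH$. Suppose that the lowest nonzero cohomology object $A=H^j(\Phi^{-1}(B))$ has degree $j<0$. By Proposition \ref{modN} for $\Phi^{-1}$, we have $A\in\N\cap\cH\subset\cP(1)$. For $E$ as in \eqref{detect},
\[0\neq\Hom(E,A)=\Ext^j(E,\Phi^{-1}(B))=\Ext^j(\Phi(E),B)=0,\]
which is absurd. Hence $\Phi^{-1}(\D^{\geq0})\subset\D^{\geq0}$. Both (i) and (ii) pass to $\Phi^{-1}$, so this inclusion is an equality.
\end{proof}

\subsection{Growth of mass}
The set $W_1:=\{\omega\in W\mid\omega^2=1\}$ is a geodesically convex subset of a hyperbolic space, with distance given by $\cosh d(\omega,\omega')=\langle\omega,\omega'\rangle$. Write $m_\omega$ for the mass of $\sigma_\omega$.

\begin{prop}\label{growth}
For every $F\in\D$, there is $C_F>0$ such that
\[m_\omega(F)\leq C_F\langle\omega,\omega_0\rangle\qquad\text{for all }\omega\in W_1.\]
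\end{prop}
\begin{proof}
Since $m_\omega(F)=\sum_jm_\omega(H^j(F))$, we may take $F\in\cH$. The largest subobject of $F$ of rank zero is its HN factor of phase $1$ for every $\omega$. The mass of this subobject is linear in $\omega$, so it is bounded on $W_1$ by a multiple of $\langle\omega,\omega_0\rangle$. Passing to the quotient, we may assume that $F$ has no nonzero subobject of rank zero.

Let $F_1,\dots,F_p$ be the $\sigma_\omega$-stable factors of $F$, with classes $a_j$ and ranks $r_j$. Then $r_j\geq1$ and $\sum r_j=r(F)=:r$. Put
\[\delta(\omega):=\sum_j|\langle\omega,a_j\rangle|,\]
so that $m_\omega(F)\leq\delta(\omega)+r$. Let $F_+\subset F$ be the part of the HN filtration with phases $>1/2$. The function $\mathrm{Re}\,Z_\omega$ is $\leq0$ on quotients of $F_+$, and $\geq0$ on subobjects of $F/F_+$. Hence $F_+$ minimizes it among all subobjects of $F$. This gives
\begin{equation}\label{max}
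\delta(\omega)=\langle\omega,v(F)-2v(F_+)\rangle=\max_{F'\subset F}\langle\omega,v(F)-2v(F')\rangle.
\end{equation}
The set of subobjects $F'$ does not depend on $\omega$.

Let $\omega'\in W_1$ be at distance $0<s\leq1$ from $\omega$. Write $\omega'=\omega\cosh s+\xi\sinh s$, where $\xi\in L_\RR$, $\langle\xi,\omega\rangle=0$ and $\xi^2=-1$. The complement of $v,\omega,\xi$ in $\Lambda_\RR$ is negative definite. Therefore
\[-2\leq a_j^2\leq\frac{r_j^2}{v^2}+\langle\omega,a_j\rangle^2-\langle\xi,a_j\rangle^2.\]
As $r_j\geq1$, we have $2+r_j^2/v^2\leq4r_j^2$, and so
\[|\langle\xi,a_j\rangle|\leq|\langle\omega,a_j\rangle|+2r_j.\]
Apply \eqref{max} at $\omega'$ to the subobject $F_+$ defined at $\omega$. Since $v(F)-2v(F_+)=\sum\pm a_j$, we get
\[\delta(\omega')\geq\delta(\omega)\cosh s-(\delta(\omega)+2r)\sinh s=e^{-s}\delta(\omega)-2r\sinh s.\]
Thus $\delta(\omega)\leq e^s\delta(\omega')+r(e^{2s}-1)$. For $s\leq1$ we have $e^{2s}-1\leq4(e^s-1)$, so
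\[\delta(\omega)+4r\leq e^s(\delta(\omega')+4r).\]
Cut the geodesic from $\omega$ to $\omega_0$ into pieces of length at most $1$. We conclude that
\[m_\omega(F)\leq e^{d(\omega,\omega_0)}(\delta(\omega_0)+4r)\leq2(\delta(\omega_0)+4r)\langle\omega,\omega_0\rangle.\qedhere\]
\end{proof}

\begin{thm}\label{GY}
Let $\Gamma$ be the group of autoequivalences with $\Phi(\cH)=\cH$ and $[\Phi]v=v$, and let $G$ be a split generator. The three functions
\[\hom^*(G,\Phi(G)),\qquad\langle\omega_0,[\Phi]\omega_0\rangle,\qquad\|[\Phi]\|\]
on $\Gamma$ have bounded ratios. Moreover, $h_t(\Phi)=\log\rho([\Phi])$ for all $\Phi\in\Gamma$ and $t\in\RR$.
\end{thm}
\begin{proof}
Put $g=[\Phi]$. By Proposition \ref{heart}(3), $g^{-1}\omega_0\in W_1$. The stability conditions $\Phi^{-1}\sigma_{\omega_0}$ and $\sigma_{g^{-1}\omega_0}$ have the same heart and central charge, so they are equal. By (D) and Proposition \ref{growth},
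\[\hom^*(G,\Phi(G))\leq C_1m_{\omega_0}(\Phi(G))=C_1m_{g^{-1}\omega_0}(G)\leq C_2\langle\omega_0,g\omega_0\rangle\leq C_3\|g\|,\]
with constants independent of $\Phi$. Together with \eqref{lower}, this proves the first claim.

For the second claim, replace $G$ by the split generator $\bigoplus_jH^j(G)\in\cH$. Then $\Ext^j(G,\Phi^k(G))=0$ for $j\notin\{0,1,2\}$. So the weights $e^{-jt}$ do not affect the limit in Theorem \ref{dhkk}, and
\[h_t(\Phi)=\lim_{k\to\infty}\frac1k\log\|g^k\|=\log\rho(g).\qedhere\]
\end{proof}

\subsection{The entropy formula}
\begin{thm}\label{general}
Theorems \ref{main} and \ref{bir} hold for every category $\D$ with a good component $\stab$. In particular, they hold for $D^b(S)$ by Proposition \ref{k3good}.
\end{thm}
\begin{proof}
Suppose that $\mathrm{codim}(M\setminus U_\Phi)\geq2$. Then $\Phi\in\Gamma$ by Theorem \ref{rigid}. The isometry $[\Phi]$ fixes $v$, and by Lemma \ref{commute} its restriction to $L$ corresponds to $(\phi^*)^{-1}$ on $\mathrm{NS}(M)$. An isometry and its inverse have the same spectral radius, so $\rho([\Phi])=\lambda_1(\phi)$. Theorem \ref{GY} gives the formula for $h_t(\Phi)$.

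Put $x=\theta^{-1}(H)$. By the Fujiki relation, $\phi^*H\cdot H^{2n-1}$ is a fixed positive multiple of $q(\phi^*H,H)=\langle x,[\Phi]x\rangle$. By the triangle inequality in hyperbolic space, the ratio of this number to $\langle\omega_0,[\Phi]\omega_0\rangle$ is bounded above and below independently of $\Phi$. So Theorem \ref{GY} also gives the estimate in Theorem \ref{bir}(1). The case $U_\Phi=M$, together with Theorem \ref{oguiso}, is Theorem \ref{main}.

It remains to prove Theorem \ref{bir}(2). Condition (b) says that $\N$ has no spherical object, so it implies (a) by Theorems \ref{rigid} and \ref{GY}. Conversely, let $A$ be spherical with $\Ext^*(E,A)=0$ for some $E\in M$, and put $\Phi=\mathrm{ST}_A$. Then $\Phi(E)\simeq E$, and $[\Phi]$ is a reflection. But $\Phi^k(A)\simeq A[-k]$. Theorem \ref{dhkk} for the generator $G\oplus A$ gives $h_t(\Phi)\geq-t>0$ for $t<0$. So (a) fails.
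\end{proof}

\begin{proof}[Proof of Corollary \ref{fake}]
The rank of $L$ exceeds the Picard number of $S$ by one. If $\rk L\geq3$, then $\mathrm O(L)$ is a lattice in $\mathrm O(1,\rk L-1)$ by the theorem of Borel and Harish-Chandra. So it contains an element $g$ with $\rho(g)>1$. If $L$ is anisotropic of rank two, Pell's equation gives such an element. Replacing $g$ by a power, we may assume that it acts trivially on $L^*/L$ and preserves each half of the positive cone.

We now follow \cite{Ou}. Extend $g$ by the identity on the complement of $L$ in $H^*(S,\ZZ)$. This is an orientation preserving Hodge isometry fixing $v$. By \cite[Proposition 7.9]{Har}, it comes from an autoequivalence preserving $\stab(S)$. Since all walls are fake, \cite[Theorem 3.6]{Ou} shows that its composition $\Phi$ with some cohomologically trivial autoequivalence induces an automorphism $\phi$ of $M$. By Theorem \ref{main},
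\[\htop(\phi)=n\cdot\hcat(\Phi)=n\log\rho(g)>0.\qedhere\]
\end{proof}

\begin{rem}
If $L$ has rank two and contains a nonzero isotropic vector, then $\mathrm O(L)$ is finite. In this case $M$ has no automorphism of positive entropy.
\end{rem}

\subsection{Examples}
\begin{proof}[Proof of Example \ref{exintro}]
We have $v^2=2k$ and
\[\langle v,(x,yh,z)\rangle=2k(Dy-kl^2x-z)\in v^2\ZZ.\]
Eliminating $z$ and replacing $x$ by $x+2ky$, we find that the quadratic form on $L$ is twice
\[Q(x,y)=kl^2x^2-xy-ky^2.\]
This form has discriminant $D$, which is not a square.

Suppose that $Q$ represents $-1$. Then it is equivalent to the form with coefficients $(-1,2u-1,u)$. The cycle of reduced forms in this class consists of
\[(\pm1,2u-1,\mp u),\qquad(\mp u,1,\pm u),\qquad(\pm u,2u-1,\mp1).\]
By Lagrange's theorem, every primitively represented integer of absolute value less than $\sqrt D/2$ is a first coefficient in the cycle. But $Q(0,1)=-k$ and $1<k<u<\sqrt D/2$, a contradiction. So $L$ has no $(-2)$-class. Also, no $a\in\Lambda$ satisfies $0<\langle v,a\rangle<v^2$. By \cite[Theorem 5.7]{BM13}, a divisorial or flopping wall requires a class of one of these two kinds. Hence all walls are fake.

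As usual, identify $L$ with an invertible ideal of $R=\ZZ[(1+\sqrt D)/2]$, so that $Q$ is proportional to the norm and $L^*=D^{-1/2}L$. The unit $\epsilon=2u+\sqrt D$ has norm $-1$, and $\epsilon^2\equiv4u^2\equiv-1$ modulo $\sqrt DR$. So multiplication by $\epsilon^4$ is an isometry $g$ which is trivial on $L^*/L$ and preserves each half of the positive cone. Apply the proof of Corollary \ref{fake} to this $g$, for which $\rho(g)=\epsilon^4$.
\end{proof}

\begin{ex}\label{sharp}
For every $n\geq2$, there are $S$, $M$ and $\Phi$ such that $U_\Phi\neq\emptyset$ and $\phi$ is the identity, but $\hcat(\Phi)>0$.
\end{ex}
\begin{proof}
Let $S$ be a double plane branched along a smooth sextic with a tritangent line. The preimage of the line consists of smooth rational curves $C_1,C_2$ with $C_1\cdot C_2=3$. Take $M=\mathrm{Hilb}^n(S)$, the moduli space of ideal sheaves $I_Z$. Put $A_j=\cO_{C_j}(-1)$ and $\Phi=\mathrm{ST}_{A_1}\circ\mathrm{ST}_{A_2}$.

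If $Z$ misses $C_1\cup C_2$, then $\Ext^*(I_Z,A_j)=H^*(S,A_j)=0$, so $\Phi(I_Z)\simeq I_Z$. On the plane spanned by the classes $(0,C_j,0)$, the isometry $[\Phi]$ has trace $7$ and determinant $1$. By \eqref{lower}, $\hcat(\Phi)\geq\log\frac{7+3\sqrt5}{2}$.
\end{proof}

\section{FROM CUBIC FOURFOLDS}
Let $X$ be a smooth cubic fourfold. The category $\A_X$ satisfies the assumptions at the start of Subsection 2.3. Let $\stab(\A_X)$ be the component containing the stability conditions of \cite{BLMS}. Properties (A), (B) and (C) are established in \cite[Part VI]{BLMNPS}; see Theorems 29.1 and 29.2 there. So Theorem \ref{cubic} follows from Theorem \ref{general} and the next proposition.

\begin{prop}\label{cubicmass}
The component $\stab(\A_X)$ has property {\rm(D)}.
\end{prop}

We recall the construction in \cite[Sections 7--9]{BLMS}. There are a sheaf of even Clifford algebras $\B_0$ on $\PP^3$ and invertible $\B_0$-bimodules $\B_j$, with $\B_{j+2}=\B_j(1)$ and $\B_{-1}$ inverse to $\B_1$, such that
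\[D^b(\PP^3,\B_0)=\langle\A_X,\B_1,\B_2,\B_3\rangle.\]
This category is admissible in the derived category of a smooth blow-up of $X$, and its objects are perfect. Its Serre functor sends $\B_j$ to $\B_{j-3}[3]$.

In this section, ranks and slopes are those of the underlying sheaves on $\PP^3$. Put $d=\ch_1+\rk$, and let $e$ be the modified second Chern character $\ch^{-1}_{\B_0,2}$ of \cite{BLMS}. Slope semistable $\B_0$-modules satisfy the Bogomolov inequality $2e\cdot\rk\leq d^2$. Let $\C$ be the tilt of the category of $\B_0$-modules at $d/\rk=0$. For $\alpha>0$, the function
\[Z=\tfrac12\alpha^2\rk-e+id\]
defines a weak stability condition on $\C$, called tilt stability, with slope $\nu=-\mathrm{Re}\,Z/d$. It has the support property for $(\rk,d,e)$.

Fix a small $\alpha$. Then $\B_1,\B_2,\B_3$ are tilt stable with $\nu>0$, and $\B_{-2}[1],\B_{-1}[1],\B_0[1]$ are tilt stable with $\nu<0$. Let $\C_\vartheta$ be the tilt of $\C$ at $\nu=\tan\pi\vartheta$. For small $\vartheta\geq0$, it contains $\B_1,\B_2,\B_3$, and $\C_\vartheta[1]$ contains their images under the Serre functor. By the criterion of \cite[Section 4]{BLMS}, it follows that $\C_\vartheta\cap\A_X$ is a bounded heart of $\A_X$. Finally, $\tau=(-iZ,\C_0\cap\A_X)$ is a stability condition in $\stab(\A_X)$.

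The function $\zeta=-\ch_1+i\rk$ is a stability function with HN filtrations on coherent sheaves on $\PP^3$ modulo sheaves of dimension $\leq1$. Let $\sm$ be its mass, regarded as a function on $D^b(\PP^3)$. It is subadditive on triangles by Proposition \ref{mass}. For a sheaf $V$, the ranks and degrees of subsheaves are at most $\sm(V)$, and the degrees of quotients are at least $-\sm(V)$. If $V_+\subset V$ is the HN part of positive slope, including the torsion, then
\begin{equation}\label{slope}
\sm(V)\leq\rk V+\ch_1(V_+)-\ch_1(V/V_+).
\end{equation}
Below, $C$ denotes constants which depend only on the data fixed above.

\begin{lem}\label{slopemass}
We have $\sm(F)\leq Cm_\tau(F)$ for all $F\in\A_X$.
\end{lem}
\begin{proof}
Choose $l,p>0$ such that $\B_0$ and $\B_{\pm1}$ are quotients of $\cO(-l)^{\oplus p}$ as sheaves.

\emph{Step 1.} Let $V$ be a torsion free slope semistable $\B_0$-module, and let $V_1$ be its maximal destabilizing subsheaf as an $\cO$-module. The submodule generated by $V_1$ is a quotient of $V_1(-l)^{\oplus p}$. Hence the slope of $V_1$ exceeds that of $V$ by at most $l$. By \eqref{slope},
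\[\sm(V)\leq C(\rk V+|d(V)|).\]
This bound is clear for torsion modules.

\emph{Step 2.} Let $Q\in\C$ be tilt semistable, with cohomology modules $V$ in degree $-1$ and $V'$ in degree $0$. We show that $\sm(Q)\leq C|Z(Q)|$. The sum of $|d|$ over the slope HN factors of the modules $V$ and $V'$ is $d(Q)\leq|Z(Q)|$. Also $|\rk V'-\rk V|\leq C|Z(Q)|$ by the support property. By Step 1, it remains to bound $\rk V$.

Let $V_0\subset V$ be the HN part with $d/\rk>-\alpha/2$. Then $\rk(V/V_0)\leq2d(Q)/\alpha$. The factors of $V_0$ have $-\alpha/2<d/\rk\leq0$, so the Bogomolov inequality gives $e(V_0)\leq\frac18\alpha^2\rk V_0$. The object $V_0[1]$ is a subobject of $Q$ in $\C$. By the semistability of $Q$,
\[\tfrac38\alpha^2\rk V_0\leq-\mathrm{Re}\,Z(V_0[1])\leq|Z(Q)|.\]

\emph{Step 3.} Let $\cP_\tau$ be the slicing of $\tau$. We claim that for small $\vartheta\geq0$,
\[\C_\vartheta\cap\A_X=\cP_\tau((\vartheta,\vartheta+1]).\]
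Both sides are tilts of $\C_0\cap\A_X$, so the inclusions required in Lemma \ref{tilt} hold. On the left side, $-iZ$ is zero or has phase in $(\vartheta,\vartheta+1]$. Hence the left side meets the shifts of the right side by $\pm1$ only in $0$. Lemma \ref{tilt} proves the claim.

Fix a small $\varepsilon>0$, and let $F$ be $\tau$-semistable. After a shift, its phase lies in $(\varepsilon,1+\varepsilon]$. By the claim, $F$ lies in $\C_0\cap\C_\varepsilon$ or in $\C_\varepsilon\cap\C_{2\varepsilon}$. So $F$ is an iterated extension of shifts $Q_j$ of tilt semistable objects, whose central charges lie in a sector of angle $\pi(1-\varepsilon)$. Thus $\sum|Z(Q_j)|\leq C|Z(F)|$, and Step 2 gives $\sm(F)\leq C|Z(F)|$. For arbitrary $F$, sum over its HN factors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cubicmass}]
Consider the functor
\[F\mapsto F^\flat:=\mathcal Hom_{\B_0}(\B_1,F)=F\otimes_{\B_0}\B_{-1}\in D^b(\PP^3).\]
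It is exact and faithful on modules. Hence $\bigoplus_{j=0}^3\B_1(-j)$ is a compact generator, so it is a split generator of $D^b(\PP^3,\B_0)$. Its image $G$ under the left adjoint of the inclusion of $\A_X$ is a split generator of $\A_X$. For $F\in\A_X$, we have
\begin{equation}\label{flat}
\hom^*(G,F)=\sum_{j=0}^3\dim H^*(\PP^3,F^\flat(j)).
\end{equation}

Take $l,p$ as in the previous proof. For a module $V$, the sheaf $V^\flat$ is a subsheaf of $V(l)^{\oplus p}$ and a quotient of $V(-l)^{\oplus p}$. So \eqref{slope} gives $\sm(V^\flat)\leq C\sm(V)$. Summing over the cohomology modules and using Lemma \ref{slopemass}, we get $\sm(F^\flat)\leq Cm_\tau(F)$ for $F\in\A_X$.

Such an $F$ is right orthogonal to $\B_1$ and to $\B_3=\B_1(1)$. Hence $F^\flat$ lies in
\[\langle\cO,\cO(1)\rangle^\perp=\langle\cO(-2),\cO(-1)\rangle.\]
This is the derived category of a Kronecker quiver, whose path algebra is hereditary. So $F^\flat$ is a direct sum of shifts of two-term complexes
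\[K_j=[\cO(-2)^{\oplus a_j}\to\cO(-1)^{\oplus b_j}].\]
The numbers $\zeta(\cO(-2))$ and $\zeta(\cO(-1))$ are linearly independent over $\RR$. Therefore $a_j+b_j\leq C|\zeta(K_j)|\leq C\sm(K_j)$. With \eqref{flat} and the additivity of $\sm$ on direct sums, we conclude that
\[\hom^*(G,F)\leq C_1\sum_j(a_j+b_j)\leq C_2\,\sm(F^\flat)\leq C_3\,m_\tau(F).\qedhere\]
\end{proof}

\begin{thebibliography}{BLMNPS}
\bibitem[BK]{BK} F. Barbacovi and J. Kim, \emph{On Gromov--Yomdin type theorems and a categorical interpretation of holomorphicity}, Selecta Math. 29 (2023).
\bibitem[Bay]{Bay} A. Bayer, \emph{A short proof of the deformation property of Bridgeland stability conditions}, Math. Ann. 375 (2019).
\bibitem[BLMNPS]{BLMNPS} A. Bayer, M. Lahoz, E. Macr\`i, H. Nuer, A. Perry and P. Stellari, \emph{Stability conditions in families}, arXiv:1902.08184.
\bibitem[BLMS]{BLMS} A. Bayer, M. Lahoz, E. Macr\`i and P. Stellari, \emph{Stability conditions on Kuznetsov components}, arXiv:1703.10839.
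\bibitem[BM12]{BM12} A. Bayer and E. Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, arXiv:1203.4613.
\bibitem[BM13]{BM13} A. Bayer and E. Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, arXiv:1301.6968.
\bibitem[Bri07]{Bri07} T. Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
\bibitem[Bri08]{Bri08} T. Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Dynamical systems and categories}, Contemp. Math. 621 (2014).
\bibitem[Fan]{Fan} Y.-W. Fan, \emph{Entropy of an autoequivalence on Calabi--Yau manifolds}, arXiv:1704.06957.
\bibitem[HR]{HR} D. Halpern-Leistner and A.-A. Robotis, \emph{The space of augmented stability conditions}, preprint, 2025.
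\bibitem[Har]{Har} H. Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, arXiv:1012.3121.
\bibitem[HMS]{HMS} D. Huybrechts, E. Macr\`i and P. Stellari, \emph{Stability conditions for generic K3 categories}, arXiv:math/0608430.
\bibitem[Ik]{Ik} A. Ikeda, \emph{Mass growth of objects and categorical entropy}, Nagoya Math. J. 244 (2021).
\bibitem[KST]{KST} K. Kikuta, Y. Shiraishi and A. Takahashi, \emph{A note on entropy of auto-equivalences: lower bound and the case of orbifold projective lines}, arXiv:1703.07147.
\bibitem[KT]{KT} K. Kikuta and A. Takahashi, \emph{On the categorical entropy and the topological entropy}, arXiv:1602.03463.
\bibitem[LLL+]{LLL} C. Li, Z. Liu, Z. Liu, E. Macr\`i, A. Perry, P. Stellari and X. Zhao, \emph{Stability conditions and moduli spaces on projective families}, arXiv:2607.28411.
\bibitem[LPZ]{LPZ} C. Li, L. Pertusi and X. Zhao, \emph{Twisted cubics on cubic fourfolds and stability conditions}, arXiv:1802.01134.
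\bibitem[LYZ]{LYZ} Z. Li, X. Yu and R. Zhang, \emph{Bloch's conjecture for (anti-)autoequivalences on K3 surfaces}, arXiv:2305.10078.
\bibitem[Og]{Og} K. Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. 130 (2009).
\bibitem[Ou16]{Ou} G. Ouchi, \emph{Automorphisms of positive entropy on some hyperK\"ahler manifolds via derived automorphisms of K3 surfaces}, arXiv:1608.05627.
\bibitem[Ou17]{Ou2} G. Ouchi, \emph{On entropy of spherical twists}, arXiv:1705.01001.
\bibitem[Tod]{Tod} Y. Toda, \emph{Moduli stacks and invariants of semistable objects on K3 surfaces}, Adv. Math. 217 (2008).
\bibitem[Wa]{Wa} Z. Wang, \emph{Categorical Nielsen--Thurston classification on K3 surfaces of Picard rank one}, arXiv:2612.20099.
\bibitem[Yda]{Yda} T. Yoshida, \emph{Orbits in stability manifolds and categorical entropy: applications to varieties with finite Albanese morphisms}, arXiv:2609.27377.
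\bibitem[Yos]{Yos} K. Yoshioka, \emph{Categorical entropy for Fourier--Mukai transforms on generic abelian surfaces}, arXiv:1701.04009.
\end{thebibliography}
\end{document}
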